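\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\lik}{\mathcal{L}}
\newcommand{\typ}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\good}{\mathfrak{G}_n}
\newcommand{\word}{\mathsf{W}}

\title{Reconstructing a Network from Its Epidemic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An epidemic curve records when infections occur, but not who is infected. We study whether the curves of a susceptible--infected process determine the contact graph up to isomorphism, and how many curves are needed. Lalovic and Kiss recently constructed nonisomorphic graphs whose curves have the same law. We prove that such graphs are exceptional: almost every graph is determined, among all graphs, by the law of its curve, even if the seed distribution and the transmission rate are unknown. With a uniform seed and a known rate, so is every tree. We then show that the number of outbreaks needed to reconstruct a uniformly random graph on $n$ vertices is quasi-polynomial. It suffices to observe $\exp(\log^5 n)$ outbreaks. With $\exp(\log^2 n/130)$ outbreaks, every estimator is wrong on asymptotically at least half of the vertex pairs, even if the seeds are chosen adaptively. The lower bound follows from an approximation theorem: the curve laws of almost all graphs lie within distance $n^{2-\ell/20}$ of a single linear space of dimension at most $256^\ell$.
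\end{abstract}

\section{Introduction}

The course of an epidemic depends on the network of contacts along which it spreads, so records of past outbreaks carry information about that network. When the records name the individual infected at each time, the inference problem is well studied~\cite{abrahao,netrapalli}. For example, polynomially many outbreaks from uniformly random seeds suffice to recover any graph~\cite{abrahao}. Surveillance data, however, often consist only of a running count of cases. Two questions then arise: (a) whether the law of this \emph{epidemic curve} determines the network up to a relabeling of its vertices; and (b) if so, how many outbreaks must be observed.

Earlier work has extracted coarse features of the network from such data. Di Lauro et al.~\cite{dilauro} use case counts to decide among several families of networks. Mossel and Sridhar~\cite{mossel} relate vertex degrees to the second derivative of the curve, and Brandenberger, Mossel, and Sridhar~\cite{brandenberger} use the curve alone to estimate the infection times of high-degree vertices. For deterministic models, Prasse and Van Mieghem~\cite{prasse} and Keliger and Horv\'ath~\cite{keliger} find that reconstruction can be ill-conditioned even when prediction is easy. An analogous inverse problem for the return times of a random walk appears in~\cite{benjamini}.

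The closest work is that of Lalovic and Kiss~\cite{lalovic}, who pose question (a) for the susceptible--infected process. They note that the law of the curve from a uniform seed determines the degree distribution. They then construct, for every $n\ge 26$, two nonisomorphic graphs on $n$ vertices with the same law. Their examples are glued from small pieces at cut vertices, which a typical graph does not have. To our knowledge, question (a) has remained open for typical graphs and for trees, and no superpolynomial lower bound or general upper bound was known for question (b) on typical graphs.

We make three contributions: (i) we prove that almost every graph, and every tree, is determined by the law of its curve; (ii) we show that quasi-polynomially many outbreaks suffice for almost every graph; and (iii) we show that quasi-polynomially many are necessary, even for a rough approximation of the graph, and even if the observer chooses the seeds. The bounds in (ii) and (iii) have different powers of $\log n$ in the exponent, and we do not determine the optimal power.

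Our positive results for random graphs use the last few infections of an outbreak. As in the isomorphism algorithm of Babai, Erd\H{o}s, and Selkow~\cite{babai}, the vertices of highest degree serve as reference points. We detect them in the waiting times by means of Chebyshev polynomials, a familiar device for mixture problems~\cite{wuyang}. For the lower bound, we write the likelihood as a sum over infection orders, as in~\cite{khim}, and treat this sum as an average over a random permutation. We then expand it in signed subgraph counts, an approach Janson~\cite{janson} used to count spanning trees of a random graph. The tail of the expansion is controlled by the overlap of two randomly relabeled trees.

Section~\ref{sec:setup} defines the model, and Section~\ref{sec:main} states the main results. Sections~\ref{sec:anchors} and~\ref{sec:likelihood} present the tools behind the upper and lower bounds, respectively. Section~\ref{sec:discussion} lists remaining questions. The proofs appear in the Appendices.

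\section{Problem setup}
\label{sec:setup}

All graphs are simple and have vertex set $V=\{1,\dots,n\}$. We write $A_{uv}$ for adjacency indicators, $N(v)$ for the neighborhood of $v$, and $d(v)$ for its degree. The ordered degrees are $d_{(1)}\ge\dots\ge d_{(n)}$, and $\cut(S)$ is the number of edges between $S$ and $V\setminus S$. Primes denote the same quantities for a second graph $G'$. Logarithms are natural, and implied constants are absolute. Except in the result on trees, $n$ is assumed to be sufficiently large.

\subsection{Spreading model}

Let $G$ be connected. A seed drawn from a distribution $\mu$ on $V$ is infected at time $0$. Each edge joining an infected vertex to an uninfected one transmits independently at rate $\beta>0$, and there is no recovery. We observe only the \emph{curve}
\[
0=T_1<T_2<\dots<T_n
\]
of ordered infection times. Its law is denoted by $P_{G,\mu,\beta}$. We omit $\beta$ when it equals $1$, write $s$ in place of $\mu$ for a fixed seed $s$, and let $p_{G,\mu}$ be the density of $(T_2,\dots,T_n)$.

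Let $v_1,\dots,v_n$ be the unobserved infection order, and set $S_k=\{v_1,\dots,v_k\}$ and $c_k=\cut(S_k)$. Given $v_1,\dots,v_k$, a vertex $v\notin S_k$ is infected next with probability $|N(v)\cap S_k|/c_k$. Thus an order has positive probability exactly when $\mu(v_1)>0$ and every $S_k$ induces a connected subgraph. Given the order, the waiting times $\Delta_k=T_{k+1}-T_k$ are independent exponential variables with rates $\beta c_k$. It follows that
\[
\prob(\Delta_k>x_k\text{ for all }k)=\E\exp\Big(-\beta\sum_k c_kx_k\Big),\qquad x_k\ge0.
\]
Since distinct exponential functions are linearly independent, we obtain the following fact:

\begin{lemma}
\label{lem:cuts}
The law of the curve determines the law of $(\beta c_1,\dots,\beta c_{n-1})$.
\end{lemma}

\subsection{Configurations and profiles}

A \emph{configuration} of type $(r,k)$, where $r+k<n$, is a list $(U;w_1,\dots,w_k)$ consisting of a set $U$ of $r$ vertices and $k$ distinct vertices outside $U$. Its \emph{profile} is the integer vector $(z_0,\dots,z_k)$ given by
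\begin{equation}
\label{eq:profile}
z_0=\cut(U),\qquad z_i=d(w_i)-2\,\big|N(w_i)\cap(U\cup\{w_1,\dots,w_{i-1}\})\big|.
\end{equation}
Thus $z_i$ is the change in the cut when $w_i$ is added. The \emph{terminal configuration} of type $(r,k)$ in an outbreak has $U=V\setminus S_{n-r}$ and $w_i=v_{n-r+1-i}$. A set and its complement have the same cut, so the terminal profile is
\begin{equation}
\label{eq:terminal}
Y_0=c_{n-r},\qquad Y_i=c_{n-r-i}-c_{n-r-i+1}.
\end{equation}

\section{Main results}
\label{sec:main}

\subsection{Identifiability}

Our first theorem applies to any model with independent edges whose probabilities are not too close to $0$ or $1$. No restriction is placed on the competing connected graph.

\begin{theorem}
\label{thm:ident}
Let $G$ have independent edges, with arbitrary probabilities in $[n^{-1/8},1-n^{-1/8}]$. With probability $1-o(1)$, the graph $G$ is connected and has the following property: if $P_{G,\mu,\beta}=P_{G',\mu',\beta'}$ for a connected graph $G'$ and some $\mu,\mu',\beta,\beta'$, then $\beta'=\beta$ and $G'\cong G$.
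\end{theorem}

\begin{remark}
Taking all probabilities equal to $1/2$ shows that almost every graph is identifiable. The theorem also shows that an arbitrary graph, including each example in~\cite{lalovic}, becomes identifiable with high probability once every vertex pair is flipped independently with probability $n^{-1/8}$.
\end{remark}

For trees, no randomness is needed.

\begin{theorem}
\label{thm:trees}
If $G$ and $G'$ are trees and $P_{G,\mu}=P_{G',\mu'}$, then $G'\cong G$. If $\mu$ and $\mu'$ are uniform, the conclusion holds for every tree $G$ and every connected graph $G'$.
\end{theorem}

\subsection{The number of outbreaks}

We now take $\beta=1$ and let $G\sim G(n,1/2)$ be a uniformly random graph.

\begin{theorem}
\label{thm:upper}
There are a class $\good$ with $\prob(G\in\good)\to1$ and an estimator $\widehat G$ with the following property. Given $m\ge\exp(\log^5n)$ independent curves from $P_{G,\mu}$, we have $\prob(\widehat G\cong G)\to1$, uniformly over $G\in\good$ and over the unknown seed distribution $\mu$. The estimator uses only the last $\lceil12\log n\rceil+2$ waiting times of each curve.
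\end{theorem}

The lower bound holds for a more powerful observer, who selects the seed of each outbreak after seeing all earlier curves.

\begin{theorem}
\label{thm:lower}
Let $G\sim G(n,1/2)$, and let $\widehat G$ be any estimator based on $m\le\exp(\log^2n/130)$ outbreaks with adaptively chosen seeds. With probability $1-o(1)$, every graph isomorphic to $\widehat G$ differs from $G$ on at least $(\frac12-n^{-1/30})\binom n2$ vertex pairs.
\end{theorem}

A graph drawn independently of the data is wrong on about half of the pairs. Theorem~\ref{thm:lower} therefore says that no estimator improves on guessing to first order. The reason is that the family of curve laws is nearly low-dimensional.

\begin{theorem}
\label{thm:dimension}
For every integer $1\le\ell\le\log n$, there is a linear space $\cF_\ell$ of integrable functions, of dimension at most $256^\ell$, such that $G\sim G(n,1/2)$ satisfies
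\[
\sup_\mu\ \inf_{f\in\cF_\ell}\|p_{G,\mu}-f\|_1\le n^{2-\ell/20}
\]
with probability $1-O(1/n)$.
\end{theorem}

\begin{corollary}
\label{cor:list}
For every $a>0$, there is a constant $C_a$ and a list of at most $n^{C_a}$ probability laws such that, for almost every graph $G$ and every $\mu$, the law $P_{G,\mu}$ is within total variation distance $n^{-a}$ of a member of the list.
\end{corollary}

\begin{remark}
By Theorem~\ref{thm:ident}, specifying the exact law of the curve takes about $n^2/2$ bits. By Corollary~\ref{cor:list}, specifying it to any fixed polynomial accuracy takes only $O_a(\log n)$ bits.
\end{remark}

\section{Reading the graph from the last infections}
\label{sec:anchors}

The vertex in position $i$ of a short configuration has degree close to $z_i$. A vertex whose degree is far from all other degrees can therefore be recognized in a profile.

\begin{definition}
Let $K\ge3$ and $L=K+2$. A graph is \emph{$K$-anchored} if the following conditions hold, where the $K$ vertices of highest degree are called \emph{anchors}:
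\begin{itemize}
\item[(A1)] $d_{(j)}-d_{(j+1)}>4L$ for all $j\le K$.
\item[(A2)] If $U\ne U'$ are vertex sets with $|U|=|U'|\in\{1,2\}$, then at least three anchors $a$ satisfy $|N(a)\cap U|\ne|N(a)\cap U'|$.
\end{itemize}
A \emph{probe} is a configuration $(U;a_1,\dots,a_k)$ in which every $a_i$ is an anchor, and either $U=\emptyset$, or $|U|\in\{1,2\}$ and $k\ge K-2$.
\end{definition}

A probe involves at most $L$ vertices. The profiles of the probes determine the graph, even if one vertex (the seed) is never available.

\begin{proposition}
\label{prop:decode}
Let $G$ be $K$-anchored, let $s\in V$, and let $G'$ be any graph on $V$. Suppose that
\begin{itemize}
\item[(a)] for every anchor $a$ of $G$, with at most one exception, at most one vertex of $G'$ has degree within $2L$ of $d(a)$; and
\item[(b)] every probe of $G$ that avoids $s$ has the same profile as some configuration of the same type in $G'$.
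\end{itemize}
Then $G'\cong G$.
\end{proposition}

In a well-connected graph, each such probe can occur at the end of an outbreak.

\begin{lemma}
\label{lem:terminal}
Suppose $\cut(S)\ge\gamma|S|(n-|S|)$ for all $S$, and $\gamma n>2L$. In an outbreak with seed $s$, each configuration that has at most $L$ vertices and avoids $s$ is terminal with probability at least $n^{-6L/\gamma}$.
\end{lemma}

Call a graph \emph{balanced} if
\[
\Big|\cut(S)-\tfrac12|S|(n-|S|)\Big|\le2\sqrt{\frac{\log n}{n}}\;|S|(n-|S|)\qquad\text{for all }S.
\]
Let $J=\lceil\log^{1.1}n\rceil$. We define $\good$ to be the class of balanced graphs that are $\lceil12\log n\rceil$-anchored and satisfy
\begin{equation}
\label{eq:gaps}
\min_{j\le J}\big(d_{(j)}-d_{(j+1)}\big)\ge\frac{\sqrt n}{\log^3n},\qquad
d_{(\lceil12\log n\rceil)}-d_{(J+1)}\ge\sqrt{\frac n{\log n}}.
\end{equation}

\begin{proposition}
\label{prop:random}
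Let $G$ have independent edges with probabilities in $[\eta,1-\eta]$, where $n^{-1/8}\le\eta\le1/2$.
\begin{itemize}
\item[(a)] With probability $1-O(n^{-3})$, every $S$ satisfies $|\cut(S)-\E\cut(S)|\le2\sqrt{(\log n)/n}\,|S|(n-|S|)$.
\item[(b)] With probability $1-o(1)$, the graph is $K$-anchored for $K=\lceil6\eta^{-1}\log n\rceil$.
\item[(c)] If $\eta=1/2$, then $G\in\good$ with probability $1-o(1)$.
\end{itemize}
\end{proposition}

A single waiting time measures a cut only up to a constant factor, whereas a profile must be read exactly. We overcome this by constructing a polynomial in the waiting times whose expectation is positive if a given profile can occur.

\begin{proposition}
\label{prop:separation}
Let $G,G'\in\good$ be nonisomorphic, and let $L=\lceil12\log n\rceil+2$. For all $\mu$ and $\mu'$, the laws of the last $L$ waiting times under $P_{G,\mu}$ and $P_{G',\mu'}$ are at total variation distance at least $\exp(-\log^{4.8}n)$.
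\end{proposition}

\section{The likelihood as an average over permutations}
\label{sec:likelihood}

Fix a seed $s$ and times $t=(t_1,\dots,t_n)$ with $0=t_1<\dots<t_n$. For $j<k$, define
\[
\tau_{jk}=\tanh\frac{t_k-t_j}2,\qquad Z_k=\sum_{j<k}(1-\tau_{jk}).
\]
Let $R$ be the random tree on $\{1,\dots,n\}$ in which each $k\ge2$ independently selects a parent $j<k$ with probability $(1-\tau_{jk})/Z_k$. Set
\[
\theta_{jk}=\begin{cases}1,&\text{if $j$ is the parent of $k$},\\-\tau_{jk},&\text{otherwise.}\end{cases}
\]
Let $\pi$ be an independent uniformly random permutation with $\pi(1)=s$. For the vertex pair $e=\{\pi(j),\pi(k)\}$, write $\theta_e=\theta_{jk}$. Finally, encode $G$ by the signs $\sigma_e=2A_e-1$.

\begin{lemma}
\label{lem:rep}
There is a function $q\ge0$ with $\int q\le1$, depending on neither $G$ nor $s$, such that
\[
p_{G,s}(t)=q(t)\,\lik_t(G),\qquad\text{where}\quad\lik_t(G)=\E_{\pi,R}\prod_e(1+\theta_e\sigma_e).
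\]
\end{lemma}

Expanding the product gives
\[
\lik_t(G)=\sum_H\widehat\lik_t(H)\prod_{e\in H}\sigma_e,\qquad\widehat\lik_t(H)=\E_{\pi,R}\prod_{e\in H}\theta_e,
\]
where $H$ ranges over sets of vertex pairs. Let $\lik_t^{\le\ell}$ be the part of this sum with $|H|\le\ell$. We only need to study it on the set of typical curves,
\[
\typ=\Big\{t:\ t_n\le n^{-0.9},\quad\Big|\sum_{j<k}\tau_{jk}-n\Big|\le n^{0.6}\Big\}.
\]

\begin{proposition}
\label{prop:tail}
For $t\in\typ$, $1\le\ell\le\log n$, and $G\sim G(n,1/2)$, we have
\[
\E_G\big|\lik_t(G)-\lik_t^{\le\ell}(G)\big|=O(n^{-\ell/20}).
\]
\end{proposition}

The proof rests on a cancellation. Two randomly relabeled spanning trees share about two edges on average, which contributes a factor $e^{2\rho}$ to $\sum_H\rho^{|H|}\widehat\lik_t(H)^2$. The many small negative weights $-\tau_{jk}$ contribute $e^{-2\rho}$. We show that the cancellation remains accurate for $\rho$ as large as $n^{0.1}$.

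The coefficients $\widehat\lik_t(H)$ depend only on the shape of $H$, but the number of shapes grows superexponentially in $\ell$. The next result shows that exponentially many functions of $t$ suffice to approximate all of them.

\begin{proposition}
\label{prop:rank}
For $1\le\ell\le\log n$, there are at most $256^\ell$ bounded functions on $\typ$ such that, for every $G$ and $s$, the function $t\mapsto\lik_t^{\le\ell}(G)$ is within $n^{-\ell/20}$ of their span in the supremum norm.
\end{proposition}

\section{Discussion}
\label{sec:discussion}

Epidemic curves determine almost every graph, and the number of curves needed is quasi-polynomial. Several questions remain. The logarithm of this number lies between constant multiples of $\log^2n$ and $\log^5n$, and we have not closed the gap. Theorem~\ref{thm:upper} is a statement about samples only, since its estimator searches over all graphs in $\good$. Our identifiability proof needs well-separated degrees, so it does not cover random regular graphs or Erd\H{o}s--R\'enyi graphs near the connectivity threshold. It would also be interesting to determine the number of outbreaks needed for trees, and to treat models with recovery.

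\appendix

\section{Proofs for identifiability}

The standard results that we quote are collected in Appendix~\ref{app:aux}.

\subsection{Proof of Proposition~\ref{prop:decode}}

Let $a_1,\dots,a_k$ be the anchors other than $s$ and the possible exception in (a), so that $k\ge K-2$. Applying (b) to the probe $(\emptyset;a_i)$ gives a vertex $b_i$ with $d'(b_i)=d(a_i)$. These vertices are distinct by (A1).

Suppose a configuration of $G'$ has the same type and profile as a probe of $G$. By~\eqref{eq:profile}, the vertex in the position occupied by $a_i$ has degree within $2L$ of $d(a_i)$, so it equals $b_i$ by (a). The probes $(\emptyset;a_i,a_j)$ therefore show that $A'_{b_ib_j}=A_{a_ia_j}$.

Now take $U\subseteq V\setminus\{s,a_1,\dots,a_k\}$ with $|U|\in\{1,2\}$. The probe $(U;a_1,\dots,a_k)$ gives a set $U'$, disjoint from $\{b_1,\dots,b_k\}$, such that
\begin{equation}
\label{eq:match}
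|U'|=|U|,\qquad\cut'(U')=\cut(U),\qquad|N'(b_i)\cap U'|=|N(a_i)\cap U|\quad\text{for all }i.
\end{equation}
For $U=\{u\}$, choose such a set and call its element $\phi(u)$. At most two anchors have been discarded, so (A2) implies that $\phi$ is injective. Extend $\phi$ to a bijection of $V$ by setting $\phi(a_i)=b_i$ and sending $s$ to the one remaining vertex.

We have $d'(\phi(u))=d(u)$ and $A'_{b_i\phi(u)}=A_{a_iu}$ for all $u\ne s$. Since $d'(b_i)=d(a_i)$, the second identity also holds for $u=s$. Thus, if $U=\{u,v\}$ and $U'$ satisfies~\eqref{eq:match}, the sets $U$ and $\phi^{-1}(U')$ contain equally many neighbors of each $a_i$. By (A2), they are equal. The formula $\cut(\{u,v\})=d(u)+d(v)-2A_{uv}$ then gives $A'_{\phi(u)\phi(v)}=A_{uv}$.

We have shown that $\phi$ preserves adjacency and nonadjacency for all pairs avoiding $s$. It also preserves the degree of each $u\ne s$, so it does the same for the pairs $\{u,s\}$. \qed

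\subsection{Proof of Lemma~\ref{lem:terminal}}

Let $W$ be the vertex set of the configuration. If $G-W$ were disconnected, its smallest component $S$ would satisfy $\gamma|S|n/2\le\cut(S)\le L|S|$, a contradiction. All degrees are at least $\gamma(n-1)>L$, so every vertex of $W$ has a neighbor outside $W$. Hence any partial infection order that avoids $W$ can be completed so as to end with the given configuration.

While $S_k\cap W=\emptyset$, the next vertex lies in $W$ with probability at most $kL/c_k\le L/(\gamma(n-k))$. This is at most $1/2$ when $n-k\ge2L/\gamma$. Using $1-x\ge e^{-2x}$ on $[0,1/2]$, all such steps avoid $W$ with probability at least $n^{-2L/\gamma}$. Fewer than $2L/\gamma$ steps remain, and each possible step has probability at least $n^{-2}$. Multiplying the bounds proves the lemma. \qed

\subsection{Proof of Proposition~\ref{prop:random}}

For a set of size $k\le n/2$, Hoeffding's inequality bounds the failure probability in (a) by $2n^{-4k}$. A union bound proves (a).

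For the other parts, let $\lambda=15\sqrt{\log n/(\eta n)}$, and let $M_j(h)$ be the number of vertices of degree at least $d_{(j)}-h$. We claim that for integers $1\le j<n$ and $0\le h\le n-2$,
\begin{equation}
\label{eq:spacing}
\E M_j(h)\le e^{\lambda(h+2)}(j+n^{-5}).
\end{equation}

Fix a vertex $u$. Let $f$, $\bar d$, and $\nu^2$ be the mass function, mean, and variance of $d(u)$. Then $\nu^2\ge\eta(n-1)/2$, so $\lambda_u=10\sqrt{\log n}/\nu$ satisfies $\lambda_u\le\lambda\le\log2$. The mass function proportional to $f(x)e^{\lambda_ux}$ is again that of a sum of independent Bernoulli variables. Each success probability $p$ has increased by
\[
\frac{p(1-p)(e^{\lambda_u}-1)}{1+p(e^{\lambda_u}-1)}\ge\frac{\lambda_u\,p(1-p)}2,
\]
so the new mean is at least $\bar d+5\nu\sqrt{\log n}$. By Lemma~\ref{lem:darroch}, we have $f(x)\le e^\lambda f(x+1)$ for all integers $x\le\bar d+4\nu\sqrt{\log n}$. By Bernstein's inequality, $d(u)$ exceeds this level with probability at most $n^{-7}$. Hence $\prob(d(u)\ge x)\le e^\lambda\prob(d(u)\ge x+1)+n^{-7}$ for every integer $x$. Iterating gives
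\[
\prob(d(u)\ge x-h)\le e^{\lambda(h+2)}\big(\prob(d(u)\ge x+2)+n^{-6}\big).
\]

Let $x_u$ be the $j$th largest degree of $G-u$. It is independent of $d(u)$ and is at most $d_{(j)}$. Therefore
\[
\E M_j(h)\le\sum_u\prob(d(u)\ge x_u-h)\le e^{\lambda(h+2)}\big(\E\,|\{u:d(u)\ge x_u+2\}|+n^{-5}\big).
\]
The last set has at most $j$ elements. Otherwise, taking its element $u$ of smallest degree, we would find $j$ vertices of degree at least $x_u+1$ in $G-u$. This proves~\eqref{eq:spacing}.

Since $M_j(h)\ge j$, it follows that, whenever $\lambda(h+2)\le1$,
\begin{equation}
\label{eq:gapprob}
\prob(d_{(j)}-d_{(j+1)}\le h)\le\E M_j(h)-j=O\big(j\lambda(h+2)\big).
\end{equation}
Thus (A1) fails with probability $O(K^3\lambda)=O(n^{-1/16}\log^{3.5}n)$.

For (A2), fix $U$ and $U'$, and let $W=U\cup U'$. Condition on $G-W$ and select its $K-4$ vertices of highest degree, breaking ties by label. If (A1) holds, these are all anchors of $G$, because $|W|\le4$. The events $|N(a)\cap U|\ne|N(a)\cap U'|$ are conditionally independent over the selected vertices $a$. Each has probability at least $\eta$, as we see by exposing last an edge from $a$ to $U\setminus U'$. At most two of them occur with probability at most $K^2(1-\eta)^{K-6}=O(K^2n^{-6})$. A union bound over at most $n^4$ pairs $(U,U')$ proves (b).

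Finally, let $\eta=1/2$. By~\eqref{eq:gapprob}, the first condition in~\eqref{eq:gaps} fails with probability $O(J^2\lambda\sqrt n/\log^3n)=O(\log^{-0.3}n)$. If the second fails, then $M_K(h)>J$ for $h=\lceil\sqrt{n/\log n}\rceil$. Here $\lambda h=O(1)$, so~\eqref{eq:spacing} and Markov's inequality bound the probability by $O(K/J)=o(1)$. This proves (c). \qed

\subsection{Proof of Theorem~\ref{thm:ident}}

Apply Proposition~\ref{prop:random} with $\eta=n^{-1/8}$, and set $\gamma=\eta/2$. With probability $1-o(1)$, the graph $G$ is $K$-anchored and satisfies $\cut(S)\ge\gamma|S|(n-|S|)$ for all $S$. We also have $\gamma n>2L$ and $\gamma^2(n-1)\ge16$.

Suppose $P_{G,\mu,\beta}=P_{G',\mu',\beta'}$. Put $\alpha=\beta/\beta'$, and fix $s$ and $s'$ with $\mu(s)>0$ and $\mu'(s')>0$. By Lemma~\ref{lem:cuts}, the possible cut sequences of $G'$ are exactly $\alpha$ times those of $G$. By~\eqref{eq:terminal}, the same is true of the possible terminal profiles.

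\emph{Step 1: $\alpha\ge1/2$.} Take an edge $uv$ of $G$ that avoids $s$. By Lemma~\ref{lem:terminal}, both $(\emptyset;v)$ and $(\emptyset;u,v)$ can be terminal. Hence $\alpha d(v)$ and $\alpha(d(v)-2)$ are integers, and so $2\alpha$ is a positive integer.

\emph{Step 2: in $G'$, any one or two vertices other than $s'$ can be infected last, in any order.} Let $W$ be such a set, let $S$ be the component of $s'$ in $G'-W$, and let $r=n-|S|$. The set $S$ can be the infected set at some time, so
\[
\tfrac12\gamma|S|r\le\cut'(S)\le2|S|.
\]
Thus $r\le4/\gamma\le\gamma(n-1)/4$. Complete an infection order that begins with $S$, and consider its terminal configuration of type $(0,r)$. Each entry $Y_1,\dots,Y_r$ is $\alpha$ times a corresponding entry for $G$, and so is at least $(\gamma(n-1)-2r)/2\ge r$. Every vertex outside $S$ therefore has degree at least $r$, and hence has a neighbor in $S$. This forces $V\setminus S=W$ and proves the claim.

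\emph{Step 3: anchors have unique counterparts.} Call an anchor $a$ exceptional if $|d'(s')/\alpha-d(a)|\le2L$. By (A1), at most one anchor is exceptional. Let $a$ be any other anchor, and suppose that $|d'(x)/\alpha-d(a)|\le2L$. Then $x\ne s'$, so $x$ can be infected last. It follows that $d'(x)/\alpha$ is a degree of $G$, and (A1) gives $d'(x)=\alpha d(a)$.

If two vertices $x$ and $x'$ had this property, then $(\emptyset;x,x')$ could be terminal in $G'$. Both $Y_1/\alpha$ and $Y_2/\alpha$ would lie in $[d(a)-4,d(a)]$. Then $G$ would have two vertices with degrees within $4$ of $d(a)$, contrary to (A1).

\emph{Step 4: conclusion.} Choose an anchor $a\ne s$ that is not exceptional, and a neighbor $u\ne s$ of $a$. Since $(\emptyset;u,a)$ can be terminal in $G$, there are vertices $u'$ and $x$ with
\[
d'(x)-2A'_{u'x}=\alpha(d(a)-2).
\]
By Step 1, $|d'(x)/\alpha-d(a)|\le2$, so $d'(x)=\alpha d(a)$ by Step 3. Hence $\alpha=A'_{u'x}$, which means that $\alpha=1$. Step 3 now gives condition (a) of Proposition~\ref{prop:decode}, and Lemma~\ref{lem:terminal} gives condition (b). Therefore $G'\cong G$. \qed

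\subsection{Proof of Theorem~\ref{thm:trees}}

We encode rooted trees by sums of words. A related encoding is used for a different invariant in~\cite{hasebe}.

For a rooted forest $F$, let $o(v)$ be the number of children of $v$. Let $\word(F)$ be the formal sum of the words $o(v_1)o(v_2)\cdots o(v_{|F|})$ over all orderings in which parents precede their children. Define the \emph{weight} of a word $o_1\cdots o_k$ to be $\sum_j(o_j-1)$.

On a tree rooted at the seed, these orderings are the possible infection orders. We have $c_k=1+\sum_{j\le k}(o(v_j)-1)$, so the word and the cut sequence determine each other. Each order has probability $\prod_{k<n}c_k^{-1}$, which depends only on its word. By Lemma~\ref{lem:cuts}, the law $P_{G,\mu}$ thus determines $\sum_s\mu(s)\word(G,s)$, where $(G,s)$ is $G$ rooted at $s$. It suffices to prove that the elements $\word(F)$, over isomorphism classes of rooted forests, are linearly independent.

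We use induction on the number $n$ of vertices, the case $n=0$ being trivial. Suppose there is a nontrivial linear relation among forests on $n$ vertices. Every word in $\word(F)$ has weight equal to minus the number of components of $F$. We may therefore assume that all forests in the relation have equally many components. If they are trees, deleting the first letter of every word gives a nontrivial relation among the distinct forests obtained by deleting their roots. This contradicts the induction hypothesis.

Otherwise, let $F_0$ be a smallest tree that occurs as a component of a forest with nonzero coefficient, and let $k<n$ be its size. By induction, there is a linear functional $\varphi$ on words of length $k$ that equals $1$ on $\word(F_0)$ and vanishes on $\word(F_1)$ for every other rooted tree $F_1$ of size $k$. We may take $\varphi$ to vanish on all words whose weight is not $-1$. Apply $\varphi$ to the first $k$ letters of each word in the relation.

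An initial segment of an ordering receives weight $-1$ from each component that it contains entirely, and nonnegative weight from every other component. A segment of length $k$ and weight $-1$ must therefore contain a component. By the minimality of $k$, it is exactly that component. Our operation thus sends $\word(F)$ to $j\,\word(F-F_0)$, where $j$ is the number of components isomorphic to $F_0$ and $F-F_0$ has one such component removed. (The image is zero if $j=0$.) This is a nontrivial relation among distinct forests on $n-k$ vertices, again a contradiction.

For the last assertion, a uniform seed gives $\E c_1=2|E(G)|/n$. By Lemma~\ref{lem:cuts}, the connected graph $G'$ has $n-1$ edges, so it is a tree. \qed

\section{Proofs for the upper bound}

\subsection{Proof of Proposition~\ref{prop:separation}}

Here $K=\lceil12\log n\rceil$. By symmetry, assume that $d_{(K)}\ge d'_{(K)}$. A vertex of $G'$ whose degree is within $2L$ of the degree of an anchor of $G$ has degree at least $d'_{(K)}-2L$. By (A1), it is an anchor of $G'$, and two anchors of $G'$ differ in degree by more than $4L$. Thus condition (a) of Proposition~\ref{prop:decode} holds.

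Choose $s$ with $\mu(s)\ge1/n$. Since $G'\not\cong G$, condition (b) must fail. There is therefore a probe $(U;a_1,\dots,a_k)$ of $G$, avoiding $s$, whose profile $z$ belongs to no configuration of the same type in $G'$. Let $Y$ be the terminal profile of this type. Lemma~\ref{lem:terminal} with $\gamma=1/3$ gives
\begin{equation}
\label{eq:atom}
\prob_{G,\mu}(Y=z)\ge n^{-18L-1},\qquad\prob_{G',\mu'}(Y=z)=0.
\end{equation}

\emph{Step 1: a polynomial that isolates $z$.} Let $B=3\sqrt{n\log n}$, and define
\[
\Lambda=\{d_{(j)}-2l:\ 1\le j\le J,\ 0\le l<L\},\qquad I=[d_{(J+1)}-2B,\ d_{(J+1)}].
\]
The degrees of a balanced graph differ by at most $4\sqrt{n\log n}$. Hence, under $G$, we always have $Y_i\in\Lambda\cup I$ for $i\ge1$.

Let $D=\lceil\log^{2.7}n\rceil$ and $g(y)=\mathrm{Ch}_D(1+(y-d_{(J+1)})/B)$, where $\mathrm{Ch}_D$ is the Chebyshev polynomial of degree $D$. Then $|g|\le1$ on $I$, and all roots of $g$ lie in $I$. For $i\ge1$, condition~\eqref{eq:gaps} gives $(z_i-d_{(J+1)})/B\ge1/(6\log n)$. Since $\mathrm{Ch}_D(1+x)\ge\frac12(1+\sqrt{2x})^D$ for $x\ge0$, we obtain $g(z_i)\ge\exp(\Omega(\log^{2.2}n))$. Set
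\[
f_i(y)=\frac{g(y)}{g(z_i)}\prod_{x\in\Lambda\setminus\{z_i\}}\frac{y-x}{z_i-x}.
\]

For $y\in I$, each numerator in the product is at most $4B$ in absolute value. At most $L$ of the points $x$ arise from the degree $d(a_i)$, and each of these contributes a factor of at most $n$. The remaining points satisfy $|z_i-x|\ge\sqrt n/(2\log^3n)$, so each contributes at most $\log^4n$. The product is therefore at most
\[
n^L(\log n)^{4JL}=\exp\big(O(\log^{2.1}n\,\log\log n)\big)
\]
in absolute value. We conclude that $f_i(z_i)=1$, while $|f_i|\le\delta$ on $(\Lambda\cup I)\setminus\{z_i\}$, where $\delta=\exp(-\Omega(\log^{2.2}n))$.

Now define
\[
F(y)=\big(1-\|y-z\|_2^2\big)\prod_{i=1}^kf_i(y_i)^2,\qquad y=(y_0,\dots,y_k).
\]
Then $F(z)=1$, and $F\le0$ at every other integer point. In particular, $F(Y)\le0$ under $G'$.

Under $G$, suppose that $Y_i=z_i$ for all $i\ge1$. By (A1), the ordered vertices of the terminal configuration are $a_1,\dots,a_k$. Its unordered set is then $U$, by (A2) if $U\ne\emptyset$ and trivially otherwise. Hence $Y=z$. It follows that $|F(Y)|\le n^3\delta^2$ whenever $Y\ne z$.

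\emph{Step 2: a statistic of the waiting times.} For $1\le j\le L$, let $u_j=j(n-j)/(2c_{n-j})$. Both graphs are balanced, so $u_j=1+O(\sqrt{(\log n)/n})$. By~\eqref{eq:terminal}, $F(Y)$ is a polynomial in $1/u_1,\dots,1/u_L$ whose degree in each variable is at most
\[
D_1=4(D+JL)+2=O(\log^{2.7}n).
\]
Each $f_i$ is a product of at most $D+JL$ factors $(y-x)/(z_i-x)$ with $|x|\le n$ and $|z_i-x|\ge1$. We may therefore write
\[
F(Y)\prod_{j=1}^Lu_j^{D_1}=\sum_{a\in\{0,\dots,D_1\}^L}b_a\prod_{j=1}^Lu_j^{a_j},\qquad\sum_a|b_a|\le n^{O(LD_1)},
\]
with deterministic coefficients $b_a$. Consider the statistic
\[
\Psi=\sum_ab_a\prod_{j=1}^L\frac1{a_j!}\Big(\frac{j(n-j)}2\,\Delta_{n-j}\Big)^{a_j}.
\]
Given the infection order, the factors in each product are independent. The $j$th has mean $u_j^{a_j}$ and second moment $\binom{2a_j}{a_j}u_j^{2a_j}\le16^{D_1}$. Thus the conditional mean of $\Psi$ is $F(Y)\prod_ju_j^{D_1}$, and under both graphs,
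\[
\E\Psi^2\le n^{O(LD_1)}=\exp(O(\log^{4.7}n)).
\]
Since $\prod_ju_j^{D_1}=1+o(1)$, Step 1 and~\eqref{eq:atom} imply that
\[
\E_{G,\mu}\Psi\ge\tfrac12n^{-18L-1}-2n^3\delta^2\ge n^{-19L},\qquad\E_{G',\mu'}\Psi\le0.
\]

Let $p$ and $p'$ be the two densities of the last $L$ waiting times. By the Cauchy--Schwarz inequality,
\[
n^{-38L}\le\Big(\int|\Psi|\,|p-p'|\Big)^2\le\|p-p'\|_1\int\Psi^2(p+p').
\]
Hence $\|p-p'\|_1\ge\exp(-O(\log^{4.7}n))$, which proves the proposition. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Proposition~\ref{prop:random}(c) shows that $\prob(G\in\good)\to1$. In this proof, all laws are those of the last $L$ waiting times.

Let $\epsilon=\exp(-\log^{4.8}n)$ and $M=\lceil10n/\epsilon\rceil$. Take as candidates all pairs $(G',\mu')$ with $G'\in\good$ and with every $\mu'(v)$ a multiple of $1/M$. There are at most $2^{n^2}(M+1)^n\le\exp(n^3)$ candidates, and one of their laws is within $\epsilon/10$ of the true law in total variation. By Lemma~\ref{lem:mindist}, with probability at least $1-2\exp(2n^3-m\epsilon^2/50)=1-o(1)$, the minimum distance estimator selects a candidate within $\epsilon/2$ of the true law. Its graph is isomorphic to $G$ by Proposition~\ref{prop:separation}. \qed

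\section{Proofs for the lower bound}

\subsection{Proof of Lemma~\ref{lem:rep}}

Multiply the probability of an infection order $\pi$ by the conditional density of the waiting times. The factors $c_k$ cancel. Each edge belongs to the cut between the infection times of its two endpoints, so
\begin{equation}
\label{eq:density}
p_{G,s}(t)=\sum_{\pi:\,\pi(1)=s}\ \prod_{k=2}^n\Big(\sum_{j<k}A_{\pi(j)\pi(k)}\Big)\prod_{j<k}e^{-(t_k-t_j)A_{\pi(j)\pi(k)}}.
\end{equation}
The right side vanishes for disconnected graphs, and we set $p_{G,s}=0$ in that case. Expanding the first product selects a parent for each $k\ge2$. For $A\in\{0,1\}$, $\sigma=2A-1$, and $\tau=\tanh(w/2)$, we have
\[
e^{-wA}=\frac{1+e^{-w}}2\,(1-\tau\sigma),\qquad Ae^{-wA}=\frac{1+e^{-w}}2\cdot\frac{1-\tau}2\,(1+\sigma).
\]
Substituting these identities into~\eqref{eq:density} gives the stated formula, with
\[
q(t)=(n-1)!\ \prod_{j<k}\frac{1+e^{-(t_k-t_j)}}2\ \prod_{k=2}^n\frac{Z_k}2.
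\]
For $G\sim G(n,1/2)$, we have $\E_G\lik_t(G)=1$. Therefore $q=\E_Gp_{G,s}$, and $\int q\le1$. \qed

\subsection{The overlap of two trees}

In this subsection, $\rho=n^{0.1}$ and $N=n-1$. We fix two possible values $R$ and $R'$ of the random tree, each of maximum degree at most $\rho$. Let $\pi$ and $\pi'$ be independent uniform permutations sending $1$ to $s$, and let $X$ be the number of edges common to $\pi R$ and $\pi'R'$.

\begin{lemma}
\label{lem:common}
For $0\le x\le2n^{0.2}$, we have $\E(1+x)^X\le3e^{2x}$.
\end{lemma}

\begin{proof}
We have
\[
\E(1+x)^X=\sum_Fx^{|F|}\,\prob(F\subseteq\pi R)\,\prob(F\subseteq\pi'R'),
\]
where $F$ ranges over edge sets of forests on $V$. Suppose $F$ covers $k$ vertices other than $s$. Then $\prob(F\subseteq\pi R)$ is the number of embeddings of $F$ into $R$ with $s\mapsto1$, divided by $(N)_k=N(N-1)\cdots(N-k+1)$.

We bound the number of embeddings one component at a time. A component consisting of $s$ and $v$ other vertices has at most $\rho^v$ embeddings. A component with $v\ge2$ vertices that avoids $s$ has at most $2N\rho^{v-2}$, since there are $2N$ ways to place its first edge. The same bounds hold for $R'$. By Cayley's formula and the exponential formula,
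\[
\E(1+x)^X\le\sum_{k=0}^N\binom Nk\frac{k!\,[z^k]\Gamma(z)}{(N)_k^2}=\sum_{k=0}^N\frac{[z^k]\Gamma(z)}{(N)_k},
\]
where
\[
\Gamma(z)=\Big(\sum_{v\ge0}\frac{(v+1)^{v-1}}{v!}(x\rho^2z)^v\Big)\exp\Big(\sum_{v\ge2}\frac{v^{v-2}}{v!}\,4N^2\rho^{2v-4}x^{v-1}z^v\Big).
\]

Take $z=b/N$ with $1\le b\le e^2$. Then $x\rho^2z=O(n^{-0.6})$, so the first factor is $1+o(1)$. In the exponent, the term $v=2$ equals $2xb^2$, and the other terms sum to $O(x^2\rho^2/N)=o(1)$. Thus $\Gamma(b/N)=(1+o(1))e^{2xb^2}$.

For $0\le k\le N$, we have
\[
\log\frac{N^k}{(N)_k}\le-\int_0^k\log\Big(1-\frac uN\Big)\,du=k+(N-k)\log\Big(1-\frac kN\Big)\le\frac{k^2}N.
\]
Separating the cases $k\le\sqrt N$ and $k>\sqrt N$ gives $e^{k^2/N}\le e+e^{2k-\sqrt N}$. Consequently,
\[
\E(1+x)^X\le e\,\Gamma(1/N)+e^{-\sqrt N}\,\Gamma(e^2/N)=(e+o(1))e^{2x}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:overlap}
Let $t\in\typ$, and let $\theta_e$ and $\theta'_e$ be the weights defined by $(\pi,R)$ and $(\pi',R')$. Then
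\[
\E\prod_e(1+\rho\,\theta_e\theta'_e)=O(1).
\]
\end{lemma}

\begin{proof}
Let $I_e$ indicate that $e\in\pi R$, and let $\tau_e=\tau_{jk}$ for $e=\{\pi(j),\pi(k)\}$. Define $I'_e$ and $\tau'_e$ in the same way. All of the $\tau_e$ and $\tau'_e$ lie in $[0,n^{-0.9}]$, so every factor in the product is positive. Put
\[
Q_e=\tau_e\tau'_e-I_e\tau'_e-I'_e\tau_e,\qquad Q=\sum_eQ_e.
\]
If $e$ is not in both trees, then $\theta_e\theta'_e\le Q_e$. If it is in both, then $\theta_e\theta'_e=1$ and $Q_e\ge-2n^{-0.9}$. Hence
\begin{equation}
\label{eq:product}
\prod_e(1+\rho\,\theta_e\theta'_e)\le(1+x)^Xe^{\rho Q},\qquad\text{where}\quad1+x=(1+\rho)\exp(2\rho n^{-0.9}).
\end{equation}
Note that $x=\rho+o(1)$.

We next show that $Q$ is concentrated near $-2$. For each vertex $u$,
\begin{equation}
\label{eq:row}
\sum_{e\ni u}|Q_e|\le n\cdot n^{-1.8}+2\rho n^{-0.9}=3n^{-0.8}.
\end{equation}
Over the pairs that avoid $s$, each of the four arrays $\tau$, $\tau'$, $I$, and $I'$ has a deterministic sum equal to $n+O(n^{0.6})$. For such a pair, the expectation of an entry is this sum divided by $\binom N2$. By independence, each of the three products in $Q_e$, summed over these pairs, has expectation $2+O(n^{-0.4})$. Using~\eqref{eq:row} for the pairs containing $s$, we obtain
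\[
\E Q=-2+O(n^{-0.4}).
\]

The variable $Q$ depends only on the relative permutation $\pi^{-1}\pi'$, which is uniform on $\{2,\dots,n\}$. By~\eqref{eq:row}, a transposition changes $Q$ by at most $12n^{-0.8}$. Lemma~\ref{lem:maurey} shows that the event $\mathcal B=\{Q>-2+1/\rho\}$ has probability at most $\exp(-\Omega(n^{0.4}))$.

By Lemma~\ref{lem:common}, the complement of $\mathcal B$ contributes at most $3e^{2x}e^{1-2\rho}=O(1)$ to the expectation of~\eqref{eq:product}. On $\mathcal B$, we use the deterministic bound $Q\le\sum_e\tau_e\tau'_e\le2n^{0.1}$. Since $(1+x)^2\le1+2n^{0.2}$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:common} bound the contribution of $\mathcal B$ by
\[
e^{2n^{0.2}}\big(\E(1+x)^{2X}\big)^{1/2}\,\prob(\mathcal B)^{1/2}\le\exp\big(O(n^{0.2})-\Omega(n^{0.4})\big)=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tail}}

For $t\in\typ$, vertex $k$ selects any given parent with probability at most $2/(k-1)$. The number of children of a vertex of $R$ is thus a sum of independent indicators with mean $O(\log n)$. A Chernoff bound and a union bound show that $R$ has maximum degree greater than $\rho=n^{0.1}$ with probability at most $\epsilon_0=e^{-\rho/2}$.

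Define $\mathcal M_t$ in the same way as $\lik_t$, but with the indicator that $R$ has maximum degree at most $\rho$ inside the expectation. Its coefficients satisfy
\[
\sum_H\rho^{|H|}\widehat{\mathcal M}_t(H)^2=\E\Big[\mathbf 1\{\text{$R$ and $R'$ have maximum degree}\le\rho\}\prod_e(1+\rho\,\theta_e\theta'_e)\Big]=O(1),
\]
where $(\pi',R')$ is an independent copy of $(\pi,R)$, and the last step is Lemma~\ref{lem:overlap}. The functions $\prod_{e\in H}\sigma_e$ are orthonormal under $G(n,1/2)$, so
\[
\E_G\big|\mathcal M_t-\mathcal M_t^{\le\ell}\big|\le\Big(\sum_{|H|>\ell}\widehat{\mathcal M}_t(H)^2\Big)^{1/2}=O(\rho^{-\ell/2})=O(n^{-\ell/20}).
\]

The difference $\lik_t-\mathcal M_t$ is nonnegative and has mean at most $\epsilon_0$, so each of its coefficients is at most $\epsilon_0$ in absolute value. There are at most $n^{2\ell}$ sets $H$ with $|H|\le\ell$. Replacing $\mathcal M_t$ by $\lik_t$ in the last display therefore costs at most $(1+n^{2\ell})\epsilon_0$, which is $o(n^{-\ell/20})$ for $\ell\le\log n$. \qed

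\subsection{Proof of Proposition~\ref{prop:rank}}

For $0\le v\le2\ell$, nonnegative integers $a_1,\dots,a_v$ with sum at most $3\ell$, and $b\in\{0,1\}^v$, define
\[
\psi_{a,b}(t)=\sum_{2\le k_1<\dots<k_v\le n}\ \prod_{i=1}^vt_{k_i}^{a_i}Z_{k_i}^{-b_i}.
\]
These functions are bounded on $\typ$, where $Z_k\ge1/2$. Their number is
\[
\sum_{v\le2\ell}2^v\binom{3\ell+v}v\le\sum_{v\le2\ell}2^{3\ell+2v}\le256^\ell.
\]

Fix $H$ with $|H|\le\ell$, and suppose it covers $v\le2\ell$ vertices other than $s$. The restriction of $\pi^{-1}$ to these vertices is a uniform injection into $\{2,\dots,n\}$. It is specified by its image $k_1<\dots<k_v$ and an ordering $\omega$ of the $v$ vertices. Give $s$ the index $0$, and put $k_0=1$. Let $B_i\subseteq\{0,\dots,i-1\}$ index the earlier neighbors in $H$ of the $i$th vertex under $\omega$. Parents are chosen independently, so
\begin{equation}
\label{eq:phi}
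\E_R\prod_{e\in H}\theta_e=\prod_{i=1}^v\Big[\prod_{j\in B_i}(-\tau_{k_jk_i})+\frac1{Z_{k_i}}\sum_{j\in B_i}(1-\tau_{k_jk_i}^2)\prod_{j'\in B_i\setminus\{j\}}(-\tau_{k_{j'}k_i})\Big].
\end{equation}
Indeed, $k_j$ is the parent of $k_i$ with probability $(1-\tau_{k_jk_i})/Z_{k_i}$, and this event raises $\theta_{k_jk_i}$ by $1+\tau_{k_jk_i}$.

Write the right side of~\eqref{eq:phi} as $\Phi_{H,\omega}(x;\zeta)$, with $x_i=t_{k_i}$ and $\zeta_i=1/Z_{k_i}$ regarded as separate variables. The function $\Phi_{H,\omega}$ does not depend on $k_1,\dots,k_v$. It is analytic in $x$ near $0$ and affine in each $\zeta_i$, and
\[
\widehat\lik_t(H)=\frac1{(n-1)_v}\sum_\omega\ \sum_{2\le k_1<\dots<k_v\le n}\Phi_{H,\omega}\big(t_{k_1},\dots,t_{k_v};\,Z_{k_1}^{-1},\dots,Z_{k_v}^{-1}\big).
\]
If we replace each $\Phi_{H,\omega}$ by its Taylor polynomial in $x$ of total degree $3\ell$, this expression becomes a linear combination of the $\psi_{a,b}$ with coefficients that do not depend on $t$.

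It remains to bound the error. Let $x\in[0,n^{-0.9}]^v$ and $\zeta\in[0,2]^v$, and consider $\Phi_{H,\omega}(zx;\zeta)$ for complex $|z|\le n^{0.9}$. Every argument of $\tanh$ has modulus at most $1/2$, and there $|\tanh|\le\tan(1/2)<1$. Hence
\[
|\Phi_{H,\omega}(zx;\zeta)|\le\prod_i(1+4|B_i|)\le5^\ell.
\]
By Cauchy's estimate, the part of degree $j$ in $x$ is at most $5^\ell n^{-0.9j}$ in absolute value. The error in $\widehat\lik_t(H)$ is therefore at most $5^\ell n^{-2.7\ell}$. Summing over at most $n^{2\ell}$ sets $H$ gives a total error of at most $(5n^{-0.7})^\ell\le n^{-\ell/20}$. \qed

\subsection{Proof of Theorem~\ref{thm:dimension}}

We first show that every balanced graph $G$ and every seed $s$ satisfy
\begin{equation}
\label{eq:typical}
P_{G,s}(\typ^c)\le\exp(-n^{0.05}).
\end{equation}
The variables $\xi_k=c_k\Delta_k$ are independent standard exponentials. Outside an event of probability at most $\exp(-n^{0.05})$, they satisfy $\max_k\xi_k\le n^{0.08}$ and $|\sum_k\xi_k-n|\le n^{0.55}$. In that case,
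\[
T_n\le n^{0.08}\sum_{k<n}\frac3{k(n-k)}\le n^{-0.9},\qquad
\sum_{j<k}\frac{T_k-T_j}2=\sum_{k<n}\frac{k(n-k)}{2c_k}\,\xi_k=n+O(n^{0.55}).
\]
Since $|\tanh x-x|\le x^3$ for $x\ge0$, the curve lies in $\typ$. This proves~\eqref{eq:typical}.

Let $\cF_\ell$ be the span of the functions $\mathbf 1_\typ\,q\,\psi_{a,b}$. Combining Lemma~\ref{lem:rep}, Propositions~\ref{prop:tail} and~\ref{prop:rank}, and~\eqref{eq:typical}, we find that for each $s$,
\[
\E_G\Big[\mathbf 1\{G\text{ is balanced}\}\inf_{f\in\cF_\ell}\|p_{G,s}-f\|_1\Big]\le\exp(-n^{0.05})+O(n^{-\ell/20})\int_\typ q=O(n^{-\ell/20}).
\]
Now apply Markov's inequality, a union bound over $s$, and Proposition~\ref{prop:random}(a). With probability $1-O(1/n)$, every $p_{G,s}$ is within $n^{2-\ell/20}$ of $\cF_\ell$. Distance to a linear space is convex, so the same holds for every mixture $p_{G,\mu}$. \qed

\subsection{Proof of Corollary~\ref{cor:list}}

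We use the standard volume bound: for $0<\epsilon\le1$, a ball of radius $2$ in a normed space of dimension $D$ has an $\epsilon$-net of size at most $(5/\epsilon)^D$.

Apply Theorem~\ref{thm:dimension} with $\ell=\lceil20(a+3)\rceil$, and take $\epsilon=n^{-a-1}$. For almost every $G$ and every $\mu$, the density $p_{G,\mu}$ is within $2\epsilon$ of a point of such a net in $\cF_\ell$. For each net point, add to the list one probability density within $2\epsilon$ of it, if there is one. The list has size at most $(5/\epsilon)^{256^\ell}$, and its total variation error is at most $2\epsilon\le n^{-a}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Take $\ell=\lfloor(\log n)/6\rfloor$. Then $\cF_\ell$ has dimension $D\le n^{0.925}$, and
\[
\epsilon=n^{2-\ell/20}=\exp\big(-(\tfrac1{120}+o(1))\log^2n\big).
\]
In particular, $m\epsilon=o(1)$. Let $\mathfrak H$ be the set of connected graphs satisfying the conclusion of Theorem~\ref{thm:dimension}, so that $\prob(G\notin\mathfrak H)=o(1)$.

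Fix an $\epsilon$-net of size at most $(5/\epsilon)^D$ in the ball of radius $2$ in $\cF_\ell$. To each $G\in\mathfrak H$, assign $n$ net points, the $s$th of which is within $2\epsilon$ of $p_{G,s}$. This partitions $\mathfrak H$ into at most
\[
(5/\epsilon)^{Dn}\le\exp(n^{1.93})
\]
classes. If $G$ and $G'$ are in the same class, then $\TV(P_{G,s},P_{G',s})\le2\epsilon$ for every $s$. Couple the two experiments one outbreak at a time, using the same internal randomness for the observer. As long as the curves agree, so do the chosen seeds. The laws of $\widehat G$ under $G$ and $G'$ are therefore within total variation distance $2m\epsilon$.

Say that a graph $F$ is \emph{close} to $G$ if some relabeling of $F$ differs from $G$ on fewer than $(\frac12-n^{-1/30})\binom n2$ pairs. For fixed $F$, Hoeffding's inequality gives
\[
\prob(F\text{ is close to }G)\le n!\,\exp\Big(-2n^{-1/15}\binom n2\Big)=\exp\big(-(1-o(1))n^{29/15}\big).
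\]
Let $Q_i$ be the law of $\widehat G$ under a fixed representative of the $i$th class. Then
\begin{align*}
\prob(\widehat G\text{ is close to }G)
&\le\prob(G\notin\mathfrak H)+2m\epsilon+\sum_i\sum_FQ_i(F)\,\prob(F\text{ is close to }G)\\
&\le o(1)+\exp\big(n^{1.93}-(1-o(1))n^{29/15}\big).
\end{align*}
This tends to zero because $29/15>1.93$. \qed

\section{Auxiliary lemmas}
\label{app:aux}

Besides the inequalities of Hoeffding, Bernstein, and Chernoff, we use three standard results. The first is due to Darroch~\cite{darroch}.

\begin{lemma}
\label{lem:darroch}
The mass function of a sum of independent Bernoulli variables is unimodal, and each of its modes is within distance $1$ of the mean.
\end{lemma}

The second is Maurey's inequality~\cite{maurey}, in the form obtained by exposing the values of the permutation one at a time and applying Azuma's inequality.

\begin{lemma}
\label{lem:maurey}
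Let $\pi$ be a uniform permutation of $N$ elements. Suppose $f$ changes by at most $b$ when two values of the permutation are exchanged. Then, for $y>0$,
\[
\prob\big(f(\pi)-\E f(\pi)\ge y\big)\le\exp\Big(-\frac{y^2}{2Nb^2}\Big).
\]
\end{lemma}

The third is the guarantee for the minimum distance estimator~\cite[Chapter 6]{devroye}, combined with Hoeffding's inequality.

\begin{lemma}
\label{lem:mindist}
Let $P_1,\dots,P_M$ be probability laws with densities. Given $m$ independent samples from a law $P$ with a density, the minimum distance estimator selects an index $\hat\imath$ such that, for every $y>0$,
\[
\prob\Big(\TV(P_{\hat\imath},P)>3\min_i\TV(P_i,P)+2y\Big)\le2M^2e^{-2my^2}.
\]
\end{lemma}

\end{document}
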